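# Two-weight irreducible cyclic codes of prime index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt and White conjectured that every two-weight irreducible cyclic code is a subfield code, a semiprimitive code, or one of eleven sporadic codes. We prove the conjecture for all sufficiently large prime indices, with no restriction on the characteristic or the dimension and with no unproved hypothesis. In particular, there are only finitely many sporadic codes of prime index. The main ingredient is a lower bound for the deviation of the $p$-adic valuations of Gauss sums of prime order from their mean.

*Keywords:* irreducible cyclic codes, two-weight codes, Schmidt–White conjecture, Gauss sums, strongly regular graphs.

*MSC (2020):* 94B15, 11T24, 05E30, 11B30.

## 1. Introduction

Let $p$ be a prime, let $u>1$ divide $(p^m-1)/(p-1)$, and let $U$ be the subgroup of index $u$ in $\mathbb F_{p^m}^*$. The irreducible cyclic code $C(p,m,u)$ consists of the words
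$$\boldsymbol c_\alpha=(\operatorname{Tr}(\alpha x))_{x\in U},\qquad \alpha\in\mathbb F_{p^m},$$
where $\operatorname{Tr}$ is the trace to $\mathbb F_p$. We call $u$ its *index*. It is a *two-weight code* if the weights of the words with $\alpha\ne0$ take at most two values. The classification of two-weight irreducible cyclic codes over arbitrary finite fields reduces to this setting [16, Section 2].

There are two classical families. The code is a *subfield code* if $U\cup\{0\}$ is a field, and it is *semiprimitive* if $-1$ is a power of $p$ modulo $u$. We call any other two-weight code *sporadic*. Schmidt and White [16, Conjecture 4.4] conjectured that there are exactly eleven sporadic codes. Eight of them have prime index, with $u=11,19,37,43,67,107,163,499$.

Schmidt and White checked small indices by computer. Assuming the generalized Riemann hypothesis, they also proved the conjecture when $p$ generates a subgroup of index $2$ in $\mathbb Z_u^*$. For prime $u$, Aubry and Langevin [1, 2] removed the hypothesis in that case, with at most one exception. We refer to [14] for a survey. Recently, Feng, Hollmann, Li and Xiang [9] classified the non-degenerate irreducible cyclic codes with non-standard permutation automorphisms, and deduced the conjecture for those codes. Their lengths have density zero in each characteristic [10], so the general problem needs a method that does not rely on extra symmetry. Our main result is the following.

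**Theorem 1.1.** *There is an absolute constant $u_0$ such that every two-weight code $C(p,m,u)$ of prime index $u>u_0$ is a subfield code or is semiprimitive. Moreover, only finitely many triples $(p,m,u)$ with $u$ prime give a sporadic code.*

Let $u$ be an odd prime, let $H=\langle p\rangle\le\mathbb F_u^*$, and let $f=|H|$. The non-semiprimitive case is the case where $f$ is odd. Put $((x))=\{x\}-\frac12$ for $x\notin\mathbb Z$ and $((x))=0$ for $x\in\mathbb Z$. Define
$$F(j)=\sum_{h\in H}((hj/u)),\qquad w=2\max_j|F(j)|,\qquad L=\log_pu .$$
By Stickelberger's theorem, the numbers $f/2+F(j)$ with $j\neq0$ are the $p$-adic valuations of the Gauss sums of order $u$ over $\mathbb F_{p^f}$. A two-weight code forces $w<L$. We deduce Theorem 1.1 from the next result, in which $\lambda=\log\log\log u$.

**Theorem 1.2.** *There is an absolute constant $c_0$ such that the following holds for every sufficiently large prime $u$ and every prime $p$ of odd order $f$ modulo $u$. Suppose that $w\le L$ and $w<f/3$.*

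1. *If $\alpha,\beta$ are nonzero integers of absolute value at most $u^{\lambda^{-c_0}}$ and $\alpha/\beta\in H$ modulo $u$, then the rational number $\alpha/\beta$ is a power of $p$.*
2. *We have $w\ge(1-\lambda^{-c_0})\min\{L,\sqrt{Lf/6}\}$.*

The term $L$ has a simple origin. About $L$ of the $f$ base-$p$ digits in a period of $j/u$ can be prescribed, and we make most of them zero. The difficulty is to show that the remaining digits do not compensate. They can do so only through short additive relations in $H$. We show that too many such relations produce a large value of $F$ in a different way, unless they come from roots of unity.

Several of our tools adapt known ideas. We extract the linear term of a Riesz product with a logarithmic loss, in the spirit of Bourgain and Milman [4], and we bound influences by Markov's inequality as in [11]. We use two averaging arguments of Erdős [6, 7] and Mann's method for vanishing sums of roots of unity [13]. The transfer of small configurations from $\mathbb F_u$ to $\mathbb C$ is also a known principle, cf. [12].

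The paper is organized as follows. Section 2 contains the preliminaries. In Section 3 we prove Theorem 1.2(1). Section 4 sets up the method of prescribing digits. Theorem 1.2(2) is proved in Section 5 when $f/L$ is large and in Section 6 when $f/L$ is small. We prove Theorem 1.1 in Section 7 and apply it to strongly regular graphs in Section 8.

## 2. Preliminaries

### 2.1. Notation

In Sections 2.3–6 we assume the hypotheses of Theorem 1.2. They imply $f\ge3$, since $w=1-2/u$ when $f=1$. Hence $\sum_{h\in H}h=0$, so $w$ is an odd integer and $1\le L<f$. We put $\Lambda=\log\log u$, so that $\lambda=\log\Lambda$.

All implied constants are absolute; in particular, they do not depend on $p$. The letters $C$ and $c$ denote large and small positive absolute constants, which may change from line to line. We write $\mathbf e(x)=\exp(2\pi ix)$, and $\|x\|$ for the distance from $x$ to $\mathbb Z$. Fourier coefficients on $\mathbb F_u$ are $\widehat F(\xi)=\mathbb E_jF(j)\mathbf e(-\xi j/u)$, and $\sigma=\max|\widehat F|$. The group of complex $D$-th roots of unity is $\boldsymbol\mu_D=\langle\zeta_D\rangle$. Powers of $p$ may have negative exponents.

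### 2.2. Known results

**Fact 2.1** ([16, Theorem 3.3]). Let $m=sf$, and let $(p-1)\theta$ be the least base-$p$ digit sum of the numbers $j(p^f-1)/u$ with $0<j<u$. Then $C(p,m,u)$ is a two-weight code if and only if there is a positive integer $k$ with
$$k\mid u-1,\qquad kp^{s\theta}\equiv\pm1\pmod u,\qquad k(u-k)=(u-1)p^{s(f-2\theta)}.$$

The digit sum in question is $(p-1)\sum_{h\in H}\{hj/u\}$, so $f-2\theta=w$. Also, $s\theta$ is an integer.

**Fact 2.2** (Siegel; see [5]). For every $\varepsilon>0$, every nontrivial character $\chi$ modulo $u$ satisfies $|L(1,\chi)|\gg_\varepsilon u^{-\varepsilon}$.

**Fact 2.3** (Rudin [15, Section 5.7]). Let $S\subset\mathbb Z^n$ be *dissociated*, that is, without nontrivial linear relations with coefficients $0,\pm1$. For $q\ge2$ and any bounded function $g$ on $\mathbb T^n=(\mathbb R/\mathbb Z)^n$, we have $\sum_{\alpha\in S}|\widehat g(\alpha)|^2\ll q\|g\|_{q/(q-1)}^2$.

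**Fact 2.4** ([17]). For every $N\geq1$ there is a real trigonometric polynomial $\Psi$ of degree at most $N$ with $\widehat\Psi(0)\ll1/N$, with $\widehat\Psi(m)\ll1/|m|$ for $m\ne0$, and with
$$0\le\Psi(x)-((x))\ll\min\{1,(N\|x\|)^{-2}\}.$$

**Fact 2.5** ([8, Section 2], [3, Section 3.2]). The Faltings height $\operatorname{ht}$ of effective cycles on $\mathbb P^v_{\mathbb Z}$ is additive and nonnegative, and $\operatorname{ht}(\mathbb P^v_{\mathbb Z})\le v^2$. An integral closed subscheme lying over the prime $u$ has height at least $\log u$. If $X$ is integral and flat over $\mathbb Z$, and $R$ is an integral form of degree $d$ that does not vanish on $X$, then
$$\operatorname{ht}(X\cdot\operatorname{div}R)=d\operatorname{ht}(X)+\int_{X(\mathbb C)}\log\frac{|R(z)|}{|z|^d}.$$
Here $|z|$ is the Euclidean norm, and the integral is taken against the Fubini–Study measure of total mass $\deg X_{\mathbb Q}$.

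### 2.3. The Fourier coefficients of $F$

Represent residues by integers in $(-u/2,u/2)$. The function $((j/u))$ has Fourier coefficients $\frac i{2u}\cot(\pi r/u)$ for $r\ne0$. Hence, for $\xi\neq0$,
$$\widehat F(\xi)=\sum_{r\in\xi H}\frac i{2u}\cot\frac{\pi r}u=\frac i{2\pi}\sum_{r\in\xi H}\frac1r+O(f/u).\tag{2.1}$$
Thus $\widehat F$ is purely imaginary, is constant on cosets of $H$, and satisfies $\sum_\xi|\widehat F(\xi)|\ll f\log u$.

**Lemma 2.6.** *We have $f\ll L^2\Lambda^2$ and $\sigma\gg1/\Lambda$.*

*Proof.* There are $(u-1)/2f$ odd characters $\chi$ trivial on $H$. By the cotangent formula for $L(1,\chi)$, each satisfies $\sum_\xi\chi(\xi)\widehat F(\xi)=ifL(1,\chi)/\pi$. Parseval's identity gives $w^2\gg f\min_\chi|L(1,\chi)|^2$, so $f\ll u^{1/10}$ by Fact 2.2.

Let $X=Cf^4$ and let $\mu$ be the Möbius function. By (2.1),
$$\sum_{m\le X}\frac{\mu(m)}m\widehat F(m^{-1})=\frac i{2\pi}\sum_{\substack{m\le X,\ |r|<u/2\\ mr\in H}}\frac{\mu(m)}{mr}+o(1).$$
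The terms with $|mr|\le X$ sum to $1$, since $-1\notin H$. There are at most $f$ products with $X<|mr|<u/2$, and they contribute $O(fX^{-1/2})$ by the divisor bound. The other terms contribute $O(fX/u)$. Hence $\sigma\gg1/\log f$. Since $f\sigma^2\le w^2\le L^2$, both claims follow. ∎

### 2.4. Signs on roots of unity

**Lemma 2.7.** *Let $D>1$ be odd. Let $\Omega=\boldsymbol\mu_D$, or let $\Omega=\boldsymbol\mu_D\cup g\boldsymbol\mu_D$, where $p\equiv1\pmod 4$, $p\mid D$ and $g^2=p$. There is a $\mathbb Z$-linear map $\tau:\mathbb Z[\zeta_D]\to\mathbb Z$ with $0<|\tau|\le D^C$ on $\Omega$ and*
$$\sum_{\omega\in\Omega}\operatorname{sgn}\tau(\omega)\ge|\Omega|/3.$$

*Proof.* Let $D_0$ be the radical of $D$. Coset representatives of $\boldsymbol\mu_{D_0}$ in $\boldsymbol\mu_D$ form a basis of $\mathbb Z[\zeta_D]$ over $\mathbb Z[\zeta_{D_0}]$, so we may assume that $D$ is squarefree.

It suffices to find a linear map $\phi$ to $\mathbb Z[\zeta_3]$ with $|\phi|\le D^C$ and $\operatorname{Re}\phi^3>0$ on $\Omega$. Indeed, if $\operatorname{Re}z^3>0$, the three numbers $2\operatorname{Re}(\zeta_3^jz)$ have sum zero and positive product, so exactly two are negative. Then one of the three maps $-2\operatorname{Re}(\zeta_3^j\phi)$ serves as $\tau$.

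For each prime $r\mid D$, let $\phi_r$ be a function on $\mathbb Z_r$ taking the value $1$ at $r-2$ points and the values $(r-2)\zeta_3^{\pm1}$ at the other two. It has sum zero, so $\phi(\prod\zeta_r^{a_r})=\prod\phi_r(a_r)$ extends linearly. This settles the case $\Omega=\boldsymbol\mu_D$.

In the other case we change $\phi_p$. Let $\chi$ be the Legendre symbol, choose $\zeta_p$ with $g=\sum\chi(a)\zeta_p^a$, and put $(Sx)(b)=\sum_a\chi(a)x(a+b)$. We need $\operatorname{Re}z^3>0$ for all values $z$ of $\phi_p$ and $S\phi_p$. Let $v(0)=p-1$ and $v(b)=-1$ for $b\neq0$. Then $Sv=p\chi$, $S\chi=v$, and $S^2=p$ on functions of sum zero.

For $b\ne0$, the function $\chi(n-b)$ is not constant on the nonresidues $n$, since its sum there is $0$ or $1$. Avoiding fewer than $2p$ hyperplanes, we find an integer function $x$ of sum zero, with $|x|\le p^2$ and with support exactly the nonresidues, such that $Sx$ vanishes only at $0$. Take
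$$\phi_p=4\sqrt{-3}\,Sx+2v+\chi,\qquad S\phi_p=4p\sqrt{-3}\,x+2p\chi+v.$$
Each value is either a positive real number, or has negative real part and an imaginary part of larger absolute value. In both cases its cube has positive real part. ∎

## 3. Independent blocks

### 3.1. The basic inequality

**Lemma 3.1.** *Let $\Phi$ be a polynomial with $|\Phi|\le A$ on $[0,1]$ and $|\Phi(z)|\le B$ for $|z|\le\rho$, where $\rho\le1$. Then $|\Phi'(0)|\ll A\rho^{-1}\log^2(2+B/A)$.*

*Proof.* The Taylor polynomial of degree $\lceil\log_2(2+B/A)\rceil$ differs from $\Phi$ by at most $A$ on $[0,\rho/2]$. Apply Markov's inequality to it on this interval. ∎

For a finite subset $A$ of an abelian group, put $\mathcal D(A)=A\cup(-A)\cup(A-A)$. We call the *blocks* $A_1,\dots,A_r$ *independent* if a sum $\xi_1+\dots+\xi_r$ with $\xi_i\in\mathcal D(A_i)$ determines its summands.

**Lemma 3.2.** *Let $A_1,\dots,A_r$ be independent blocks of size $k$ in one coset of $H$. Suppose that no coset of $H$ contains more than $R\ge L$ elements of $\sum_i\mathcal D(A_i)$. Then*
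$$\sigma r\sqrt k\ll L\log^2(R\Lambda/L).$$
*In particular, we always have $\sigma r\sqrt k\ll L\Lambda^2$.*

*Proof.* After a dilation, $|\widehat F|=\sigma$ on the blocks. Put
$$S_l(j)=k^{-1/2}\sum_{a\in A_l}\mathbf e(aj/u),\qquad P_l=\tfrac12|1+iS_l|^2-1,\qquad\Phi(z)=\mathbb E\,F\prod_{l}(1+zP_l).$$
We have $P_l\ge-1$. Its Fourier coefficients have modulus at most $1$ and are supported on $\mathcal D(A_l)\setminus\{0\}$. For $z\in[0,1]$ the product is therefore nonnegative with mean $1$, so $|\Phi(z)|\le L$. Since $F$ is odd and $|S_l|^2$ is even, $|\Phi'(0)|=\sigma r\sqrt k$.

Let $\Sigma_d$ be the set of sums with exactly $d$ nonzero summands. Since $rk\le f$, we have $\log|\Sigma_d|\ll d\Lambda$. Expand $\sum_{\xi\in\Sigma_d}|\widehat F(\xi)|$ by the first formula in (2.1). There are $f|\Sigma_d|$ terms. Each residue $x$ occurs at most $R$ times, with weight $O(1/|x|)$, so the sum is $O(Rd\Lambda)$. For $|z|\le1/2$ we obtain
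$$|\Phi(z)|\ll\sum_d2^{-d}Rd\Lambda\ll R\Lambda.$$
Now apply Lemma 3.1. For the last claim take $R=f$. ∎

**Lemma 3.3.** *We have $\log p\ll\Lambda^4$. Consequently $\log L\sim\Lambda$, and $\exp(\lambda^{O(1)})=L^{o(1)}$.*

*Proof.* Take a maximal set $h_1,\dots,h_r\in H$ with no nontrivial relation with coefficients in $[-2,2]$. Lemmas 2.6 and 3.2, applied to singletons, give $r\ll L\Lambda^3$. It suffices to show that $u\le f^{Cr}$.

Otherwise there is $j\ne0$ with $\|jh_i/u\|\le f^{-C}$ for all $i$. By maximality, $\|2jh/u\|\le4f^{1-C}$ for all $h\in H$. Let $x\in\mathbb Q^f$ be the vector with $x_i\equiv2jp^i/u\pmod1$ and $|x_i|\le4f^{1-C}$. The algebraic integer $u\sum x_i\zeta_f^{-i}$ is nonzero, since it maps to $2jf\in\mathbb F_u^*$ under $\zeta_f\mapsto p$. So are its conjugates. Hence the real span of the cyclic shifts of $x$ contains $(\tau(\zeta_f^i))_i$, where $\tau$ comes from Lemma 2.7 with $\Omega=\boldsymbol\mu_f$.

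Scale this vector to have maximum norm $1/4f$, and round its coefficients with respect to the shifts. If $C$ is large, we obtain a vector $y$ with the same signs, with $|y_i|<1/2f$, and with $y_i\equiv j'p^i/u\pmod 1$ for some $j'$. The integer $\sum y_i$ must be zero. Thus $F(j')=-\frac12\sum\operatorname{sgn}y_i\le-f/6$, contrary to $w<f/3$. ∎

### 3.2. Large blocks

**Lemma 3.4.** *Let $S$ be a set of $K\ge C$ complex numbers in an annulus $\rho\le|z|<2\rho$. There are $z_0,\dots,z_s\in S$, with $c\log K\le s\le\log K$, that have the following property. The set $A$ of subset products of the numbers $Z_j=z_j/z_0$ $(1\le j\le s)$ has $2^s$ elements, all within $1/10$ of $1$. For each $\ell\ge1$ there are $\gg\ell/s^4$ integers $b\in[0,\ell]$ for which the blocks $p^bA$ are independent.*

*Proof.* Starting from $S$, repeatedly cover the current set by $O(1)$ sets whose diameters are $1000$ times smaller, and keep the most populous one. We reach a singleton $\{z_0\}$ after $\gg\log K$ steps. In each intermediate set choose a point $z_j$ whose distance from $z_0$ is at least half the diameter. Then $|Z_{j+1}-1|\le|Z_j-1|/500$. After discarding $O(1)$ points, all the numbers $d_j=-\log|Z_j-1|$ are at least $100$.

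By averaging, there is $\vartheta\in[0,1/50]$ such that $\{\vartheta d_j\}\in[0.4,0.6]$ for at least a tenth of the indices. We keep only these, and at most $\log K$ of them. Then $|d_i+d_j-d_l|\ge10$ for all $i,j,l$.

A nontrivial product $\prod Z_j^{n_j}$ with $|n_j|\le2$ differs from $1$ by between $\frac12\exp(-d_l)$ and $3\exp(-d_l)$, where $l$ is the first index with $n_l\ne0$. This proves the claims about $A$.

Let $0\ne\eta\in\mathcal D(A)-\mathcal D(A)$. It is a signed sum of at most four elements of $A$. If the signs do not sum to zero, then $|\eta|\asymp1$. Otherwise $\eta=a_1+a_2-a_3-a_4$ with $a_i\in A$, and
$$a_1\eta=(a_1-a_3)(a_1-a_4)+(a_1a_2-a_3a_4).$$
The two terms, when nonzero, have sizes about $\exp(-d_i-d_j)$ and $\exp(-d_l)$, so they cannot cancel. Hence $\log|\eta|$ lies within $O(1)$ of a fixed set of $O(s^2)$ numbers.

Choose the integers $b$ greedily so that nonzero numbers $p^b\eta$ with different $b$ differ in modulus by a factor of at least $3$. Each choice excludes $O(s^4)$ others. In a sum $\sum p^b\eta_b$ the largest nonzero term then dominates, which proves independence. ∎

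### 3.3. Rational numbers of small height

**Proposition 3.5.** *We have $\sigma\gg1$, and Theorem 1.2(1) holds.*

*Proof.* For $L/\Lambda\le\ell\le L/2$, let $K(\ell)\le f$ be the largest number of integers prime to $p$ in $[-p^\ell,p^\ell]$ that lie in one coset of $H$. Take $K\le K(\ell)$ such integers, with $K$ large, and multiply them by powers of $p$ so that their absolute values lie in $[p^\ell,p^{\ell+1})$.

Apply Lemma 3.4 to those in a most populous dyadic range. The products of at most $j$ of the $Z_i$, multiplied by $z_0^j$, are integers in one coset of $H$. All sums formed from the resulting blocks have absolute value at most $p^{3j\ell}$. If $3j\ell\le L/2$, the blocks remain independent modulo $u$, and we may take $R=LK(3j\ell)$ in Lemma 3.2. Thus
$$\sigma\ell s^{-4}\Big(\sum_{i\le j}\binom si\Big)^{1/2}\ll L\log^2\big(\Lambda K(3j\ell)\big).\tag{3.1}$$
We claim that, if $3\ell\log K\le L/2$, then
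$$\sigma\ell K^c\ll L\log^2\big(\Lambda K(3\ell\log K)\big).\tag{3.2}$$
If some dyadic range contains $\sqrt K$ of our integers, this is (3.1) with $j=s$. Otherwise at least $\sqrt K$ ranges are occupied. The multiples of our integers by $p^b$ with $0\le b\le\ell$ then include $\gg\ell\sqrt K$ numbers whose moduli differ pairwise by factors of at least $8$. These are independent singletons, and (3.2) again follows from Lemma 3.2.

Suppose that $\alpha/\beta\in H$ is not a power of $p$, where $|\alpha|,|\beta|\le p^E$. As $-1\notin H$, its powers are distinct modulo $p^{\mathbb Z}$. The integers $\alpha^i\beta^{n-i}$ with $n=\lfloor\ell/E\rfloor$ show that $K(\ell)\ge\ell/E$.

Since $\sigma\gg1/\Lambda$, inequality (3.2) fails for $\ell=L/\Lambda$ and $K=\lceil\Lambda^C\rceil$. Hence $K(L/\Lambda)\le\Lambda^C$ and $E\ge L/\Lambda^{C+1}$. In (2.1) with $\xi=1$, the integers other than powers of $p$ therefore contribute $o(1)$. This gives $\sigma\gg1$.

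Now suppose that $K(L/\lambda^7)\ge\lambda^C$, and put $\ell_i=60^iL/\lambda^6$. If $C$ is large, (3.2) with $K=\lceil\lambda^C\rceil$ gives $\log K(\ell_0)\ge\lambda^6$. Whenever $\log K(\ell_i)\ge\lambda^6$, we may take $s\asymp\log K(\ell_i)$ in (3.1), because there are only $O(\Lambda^4)$ dyadic ranges. With $j=20$ this gives
$$s^5\ll(\lambda+\log K(\ell_{i+1}))^2,\qquad\text{so}\qquad\log K(\ell_{i+1})\ge(\log K(\ell_i))^2.$$
For $I=\lceil\log_2\lambda\rceil$ we still have $\ell_I\le L/2$, but $\log K(\ell_I)\ge\lambda^{6\lambda}>\log f$. This contradiction shows that $E>L/\lambda^{C+7}$, and we take $c_0=C+7$. ∎

From now on we fix
$$\gamma=\lambda^{-c_0-1},\qquad N=p^{\lceil5\Lambda\rceil},$$
and we let $\Psi$ be as in Fact 2.4. Note that $N\ge f$ and $\log N\ll\Lambda^5$.

## 4. Frames and digits

For an integer $a$, let $T(a)=\{b\ge1:\|a/p^b\|\ge1/2p\}$. Then
$$\|a/p^{b-1}\|=p\|a/p^b\|\qquad\text{for }b\notin T(a).\tag{4.1}$$
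Comparing the nearest integers to $a/p^{b-1}$ and $a/p^b$ gives an expansion
$$a=\sum_{b\in T(a)}c_bp^{b-1},\qquad c_b\in\mathbb Z,\quad|c_b|\le p.\tag{4.2}$$
Put $\delta_b(a)=p^{-1}\sum_{x=0}^{p-1}\mathbf e(xa/p^b)$. We have $|\delta_b(a)|\le3/4$ for $b\in T(a)$. Also $\sum_b|1-\delta_b(a)|\ll|T(a)|$, by (4.1). For $\alpha\in\mathbb Z^n$ we put $T(\alpha)=\bigcup_iT(\alpha_i)$ and $\operatorname{wt}\alpha=\sum_i|T(\alpha_i)|$.

A *frame* consists of elements $h_1,\dots,h_n\in H$ and positive integers $\ell_1,\dots,\ell_n$ such that the map $\alpha\mapsto\langle\alpha\rangle=\sum\alpha_ih_i$ is injective on
$$\mathcal B=\{\alpha\in\mathbb Z^n:|\alpha_i|<p^{\ell_i}\text{ for all }i\}.$$
A *relation* of the frame is a triple $(\alpha,m,h)$ with $\alpha\in\mathcal B$, $1\le m\le N$, $h\in H$ and $\langle\alpha\rangle=mh$. Its *weight* is $\operatorname{wt}\alpha$. It is *trivial* if $\alpha$ has only one nonzero coordinate $\alpha_i$ and $\alpha_i/m$ is a power of $p$.

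Let $\kappa(\alpha)=\prod_i(1-|\alpha_i|p^{-\ell_i})$ and let $\mathcal K(y)=\sum_{\alpha\in\mathcal B}\kappa(\alpha)\mathbf e(\alpha\cdot y)\ge0$ be the Fejér kernel. For a probability measure $\nu$ on $\mathbb T^n$, put $\widehat\nu(\alpha)=\int\mathbf e(\alpha\cdot y)\,d\nu$.

**Lemma 4.1.** *Let $\mathcal M\subset\mathbb Z^n$ satisfy $N^3\mathcal M\subset\mathcal B$ and $\langle\mathcal M\rangle\subset H$, and let $\mathcal E\subset H$. Then*
$$\frac w2\ge-\sum_{\alpha\in\mathcal M}\int\Psi(\alpha\cdot y)\,d\nu-O\Big(1+|\mathcal E|+\Lambda^5\max_m\sum|\widehat\nu(\alpha)|\Big),$$
*where the last sum is over the relations $(\alpha,m,h)$ with $h\notin\langle\mathcal M\rangle\cup\mathcal E$.*

*Proof.* The function $W(j)=\int\mathcal K(y-(jh_i/u)_i)\,d\nu$ is nonnegative with mean $1$. Moreover, $\mathbb E_jW(j)\mathbf e(\xi j/u)$ equals $\kappa(\alpha)\widehat\nu(\alpha)$ if $\xi=\langle\alpha\rangle$ with $\alpha\in\mathcal B$, and is zero if there is no such $\alpha$. We have
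$$-w/2\le\mathbb E\,WF\le\sum_{h\in H}\mathbb E_jW(j)\Psi(hj/u).$$
Expand $\Psi$ in its Fourier series. For $h=\langle\alpha\rangle$ with $\alpha\in\mathcal M$, the summand is $\int\Psi(\alpha\cdot y)\,d\nu+O(n/N^2)$, and $n\le L$. For $h\in\mathcal E$ it is $O(1)$. For the other $h$, use the bounds on $\widehat\Psi$. ∎

For $0<\rho\le1/4$, let $\nu_\rho$ be the law of the point with coordinates $y_i=\sum_{b=1}^{\ell_i+1}y_{ib}p^{-b}$. Here the digits are independent; each is set to $0$ with probability $1-\rho$ and is chosen uniformly otherwise. Then $\widehat\nu_\rho(\alpha)=\prod_{i,b}(1-\rho+\rho\delta_b(\alpha_i))$, so
$$\exp(-C\rho\operatorname{wt}\alpha)\le|\widehat\nu_\rho(\alpha)|\le\exp(-\rho\operatorname{wt}\alpha/4)\qquad(\alpha\in\mathcal B).\tag{4.3}$$

**Corollary 4.2.** *Suppose that $n\le\sqrt L$ and that, for every $m$, the sum of $\exp(-\gamma\operatorname{wt}\alpha/4)$ over the nontrivial relations $(\alpha,m,h)$ is at most $\gamma L/\Lambda^5$. Then $w\ge\sum\ell_i-O(\gamma L)$.*

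*Proof.* Take $\nu=\nu_\gamma$. Let $\mathcal M$ consist of the multiples of the $i$-th unit vector by $p^b$, for all $i$ and $0\le b<\ell_i-20\Lambda$. The elements $h\notin\langle\mathcal M\rangle$ that occur in trivial relations form a set $\mathcal E$ of size $O(n\Lambda)$.

For the exponents $b$ just chosen, $\{p^by_i\}$ has mean $O(\gamma)$. If $\|p^by_i\|<p^{-\Lambda}$, then $\lfloor\Lambda\rfloor$ consecutive digits are all $0$ or all $p-1$, which has probability $O(\gamma)$. Hence $\int\Psi(p^by_i)\,d\nu\le-\frac12+O(\gamma)$. Now apply Lemma 4.1 and (4.3). ∎

The next lemma bounds the number of relations of moderate weight.

**Lemma 4.3.** *Suppose that a frame has $\ell_i\ge L/Y$ for all $i$, where $\Lambda\le Y\le\exp(\lambda^{O(1)})$. For each coset $aH$, there are at most $LY^{O(1)}$ vectors $\alpha$ with*
$$|\alpha_i|<p^{(1-\gamma)\ell_i}\text{ for all }i,\qquad\operatorname{wt}\alpha\le\Lambda^2,\qquad\langle\alpha\rangle\in aH.$$

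*Proof.* Fix $i$, and let $\mathcal C$ be the set of such vectors with $p\nmid\alpha_i$. Since $n\le Y$, it suffices to prove $|\mathcal C|\le Y^{O(1)}$. Put $\ell=\gamma L/2Y$.

We first bound the dissociated subsets of $\mathcal C$. Choose $a'$ with $|\widehat F(a'a)|=\sigma$, put $\rho=\Lambda^{-2}$, and define
$$G(y)=\sum_{\alpha\in\mathcal B}\widehat F(a'\langle\alpha\rangle)\kappa(\alpha)\widehat\nu_\rho(\alpha)\mathbf e(\alpha\cdot y).$$
This is a weighted average of values of $F$, so $G$ is real and $|G|\le L$. Let $E_{jb}$ average over the translations of the $j$-th coordinate by $x/p^b$ with $0\le x<p$.

For a set $I$ of pairs $(j,b)$ and a point $y$, consider $\Phi(z)=\prod_I(1+z(E_{jb}-1))G(y)$. It is bounded by $L$ on $[0,1]$. By (4.3) it is bounded by $\sum|\widehat F|$ for $|z|\le c\rho$. Choose $I$ according to the signs of $(E_{jb}-1)G(y)$. Lemma 3.1 then gives
$$\sum_{j,b}|(E_{jb}-1)G(y)|\ll L\Lambda^4.$$
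Hence there is $b\in[1,\ell]$ for which $g=(E_{ib}-1)G$ satisfies $\|g\|_1\le Y^{O(1)}$. Also $\|g\|_\infty\le2L$. For $\alpha\in\mathcal C$ we have $\delta_b(p^{b-1}\alpha_i)=0$, so $|\widehat g(p^{b-1}\alpha)|\gg1$ by (4.3). Fact 2.3 with $q=\Lambda$ shows that dissociated subsets of $\mathcal C$ have size at most $Y^{O(1)}$.

Next choose vectors from $\mathcal C$ successively. We require each new vector $\alpha$ to have a position $b\in T(\alpha)$ outside $T(\alpha')+[0,\Lambda]$ for all earlier $\alpha'$. Then some coordinate satisfies $\|\alpha_j/p^b\|\ge1/2p$, whereas (4.1) gives $\|\alpha'_j/p^b\|\le p^{-\Lambda}$ for all earlier $\alpha'$. So the chosen vectors are dissociated as long as there are fewer than $p^{\Lambda-1}/2$ of them. The process therefore stops after $Y^{O(1)}$ steps. It follows that all the sets $T(\alpha)$ with $\alpha\in\mathcal C$ lie in one set $\mathcal T$ of size $Y^{O(1)}$.

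Finally, let $0\ne\eta\in\mathcal D(\mathcal C)-\mathcal D(\mathcal C)$, and let $p^v$ be the largest power of $p$ dividing $\eta$. Some coordinate of some $\alpha\in\mathcal C$ satisfies $\|\alpha_j/p^{v+1}\|\ge1/4p$, so $v$ or $v+1$ lies in $\mathcal T$. We can thus choose $\gg\ell/|\mathcal T|^2$ integers $b\in[0,\ell]$ so that vectors $p^b\eta$ with different $b$ have different valuations. The blocks $p^b\mathcal C$ are independent in $\mathbb Z^n$. All the sums involved lie in $\mathcal B$, so their images are independent in $\mathbb F_u$. Lemma 3.2 gives $|\mathcal C|\le Y^{O(1)}$. ∎

## 5. The case where $f/L$ is large

We construct a random frame and show that it has no nontrivial short relations with positive probability.

### 5.1. A random frame

Let $\ell_i=\lfloor\gamma^2L/(100i)\rfloor$, and let $n$ be minimal with $\sum_{i\le n}\ell_i\ge(1-\gamma)L$. Then $n\le Y$ and $\ell_n\ge L/Y$, where $Y=\exp(C\gamma^{-2})$. Given $h_1,\dots,h_{i-1}$, put
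$$V=\Big\{\sum_{j<i}\alpha_jh_j:|\alpha_j|<2p^{\ell_j}\Big\}.$$
Call $h\in H$ *good* if $\alpha h\notin V$ for all integers $0<\alpha<2p^{\ell_i}$.

**Lemma 5.1.** *For $i\le n$, at least $\gamma f/4$ elements of $H$ are good.*

*Proof.* Suppose not. Put $x=\lfloor\gamma L/4i\rfloor$ and $B=\lceil L/x\rceil$. By averaging, there is $h\in H$ such that at most $\gamma B/4$ of the elements $hp^{bx}$ with $0\le b<B$ are good.

Every element of $\mathbb F_u$ has the form $\sum_bm_bhp^{bx}$ with $0\le m_b<p^x$. When $hp^{bx}$ is not good, divide $m_b$ by a corresponding $\alpha$. The remainder is less than $2p^{\ell_i}$, and the quotient contributes a multiple of an element of $V$. Counting the possibilities gives
$$u\le p^{\gamma Bx/4}\,(2p^{\ell_i})^B\prod_{j<i}5Bp^{x+\ell_j}.$$
The base-$p$ logarithm of the right side is at most $(1-\gamma)L+(\frac14+\frac1{25}+\frac14+o(1))\gamma L$. This is less than $L$, a contradiction. ∎

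Choosing each $h_i$ uniformly among the good elements produces a frame.

### 5.2. Dense families of relations

Fix a large absolute constant $r\ge10$, to be specified at the end of the next proof. Put
$$t=\lceil\gamma^{-4}\rceil,\quad a=t+r^4,\quad Q=\lceil\Lambda\rceil,\quad M_1=L/Q^{7ra},\quad M_0=\lfloor M_1/Q^3\rfloor.$$

**Proposition 5.2.** *For every constant $c_1$ there is a constant $c_2\geq 1$ such that the following holds if $f/L\ge\exp(\lambda^{c_2})$. Let $g\in\mathbb F_u^t$. Let $\mathcal X$ be the set of $x\in H$ for which there are an integer $m_x\in[1,N]$ and integral linear forms $A_x,B_x$, with coefficients bounded by $p^{2M_0}$, such that*
$$A_x(g)+B_x(g)x\in m_xH,\qquad A_x(g)B_x(g)\ne0.$$
*Then $|\mathcal X|<\exp(-\lambda^{c_1})f$.*

*Proof.* Suppose that $\mathcal X$ has density $\delta\ge\exp(-\lambda^{c_1})$ in $H$.

*Step 1: a configuration in $\mathcal X$.* Consider arrays $(x_{li})\in H^{r\times a}$. By $r$ applications of Jensen's inequality, a proportion at least $\delta^{a^r}$ of them have all $a^r$ products $x_{1i_1}\cdots x_{ri_r}$ in $\mathcal X$. The proportion of arrays that satisfy some equation
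$$\prod x_{li}^{e_{li}}=p^b,\qquad0<\max|e_{li}|\le Q^r,\quad|b|\le Q^{r+3}L,\tag{5.1}$$
is at most $(3Q^r)^{ra}\cdot3Q^{r+3}L\cdot Q^r/f$. If $c_2$ is large, we can therefore fix an array with all these products in $\mathcal X$ and with no equation (5.1).

Introduce $v=t+ra$ variables for the entries of $g$ and of the array, and let $P\in\mathbb A^v(\mathbb F_u)\subset\mathbb P^v(\mathbb F_u)$ be the corresponding point. For each of the $a^r$ products $x$, the expression $A_x(g)+B_x(g)x$ is the value at $P$ of an integral polynomial $R_x$ of degree $r+1$.

*Step 2: lifting to characteristic zero.* Let $X$ be an integral closed subscheme of $\mathbb P^v_{\mathbb Z}$ that is flat over $\mathbb Z$ and contains $P$. Put $d(X)=Q^2$ if $\dim X_{\mathbb Q}>3a$, and $d(X)=Q^{r+1}$ otherwise. Call an integral polynomial *admissible* if its degree is at most $d(X)$ and the absolute values of its coefficients sum to at most $p^{M_1}$.

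Start with $X=\mathbb P^v_{\mathbb Z}$. If an admissible polynomial vanishes at $P$ but not on $X$, intersect $X$ with its homogenization and pass to a component containing $P$. There are at most $v+1$ such steps, and the product of the degrees used is at most $Q^{2v+(r+1)(3a+1)}\le Q^{6ra}$. By Bézout's theorem and Fact 2.5, every scheme obtained has height at most
$$Q^{6ra}\big(v^2+(v+1)M_1\log p\big)<\log u.$$
It therefore does not lie over $u$, and so it is again flat. Let $X$ be the final scheme.

Call $z\in X(\mathbb C)$ *generic* if it lies on no proper $\mathbb Q$-subvariety of $X_{\mathbb Q}$. Almost all points are generic. For such a point and any integral polynomial $R$,
$$R(z)=0\ \Longrightarrow\ R(P)=0,\quad\text{and the converse holds if }R\text{ is admissible.}\tag{5.2}$$

Let $\Pi$ be the product of the homogenizing variable, the array variables and the homogenized polynomials $R_x$. It has degree at most $Q$ and does not vanish at $P$. Heights are nonnegative, so Fact 2.5 provides a generic $z$ with $|\Pi(z)|/|z|^{\deg\Pi}\ge u^{-Q}$. Each factor, normalized in the same way, is at most $p^{3M_0}$. Hence all the affine values $z_{li}$ and $R_x(z)$ satisfy $\big|\log_p|\cdot|\big|\ll QL$.

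*Step 3: many monomials.* We find $Q^{r^2a}$ monomials whose values at $z$ are distinct modulo $p^{\mathbb Z}$.

If $\dim X_{\mathbb Q}\le3a$, take the monomials in the $z_{li}$ with exponents in $[0,Q^r)$. A coincidence would give an equation (5.1), by (5.2) and the size bounds.

If $\dim X_{\mathbb Q}>3a$, let $K$ be the field generated by the $t$ coordinates corresponding to $g$ and by $z_{11},\dots,z_{r1}$. Choose a transcendence basis of $\mathbb Q(z)/K$ among the $z_{li}$. It has more than $2a$ elements, so two rows $l,l'$ each supply at least $a/r$ of them. Take products $x$ whose factors in these two rows come from the basis and whose other factors come from the first column. Then
$$R_x(z)=A+Bz_{li}z_{l'j},$$
where $A,B\in K$ depend on $i,j$ and are nonzero by (5.2). These are at least $a^2/r^2\ge r^2a$ pairwise non-associate irreducible polynomials over $K$. Take the monomials with exponents in $[0,Q)$ in $r^2a$ of the numbers $R_x(z)/m_x$.

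In both cases the monomials satisfy $\big|\log_p|\cdot|\big|\le Q^{r+2}L$, and their values at $P$ lie in $H$.

*Step 4: independent blocks.* Sort the monomials by $\log_p|\cdot|$ into intervals of length $M_1/Q$, and keep a largest class. Multiply its members by powers $p^b$ with $|b|\le2M_1/Q$ to put them in an annulus of ratio $p$. Since $\log p\ll Q^4$, at least $Q^{(r^2-8r)a}$ of them lie in a dyadic annulus. Lemma 3.4 with $\ell=M_1/Q$ gives at least $M_1/Q^2$ independent blocks in $\mathbb C$, each of size at least $Q^{c(r^2-8r)a}$. Here $c$ does not depend on $r$, and the parameter $s$ of that lemma is $\lambda^{O(1)}$.

Evaluating the same expressions at $P$ gives blocks in $H$. Consider a signed sum with at most four elements from each block, and clear its denominators, which vanish neither at $z$ nor at $P$. The resulting polynomial has degree at most $\lambda^{O(1)}Q^r$ in the first case of Step 3, and at most $\lambda^{O(1)}Q$ in the second. The base-$p$ logarithm of the sum of the absolute values of its coefficients is at most $\lambda^{O(1)}(M_1/Q+QM_0)$. So it is admissible.

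By (5.2), the blocks in $H$ have the same size as those in $\mathbb C$ and are independent. Lemma 3.2 now gives
$$Q^{c(r^2-8r)a/2-7ra-2}\ll\Lambda^2.$$
This is false if $r$ is a sufficiently large absolute constant. ∎

### 5.3. Conclusion of this case

**Proposition 5.3.** *There is an absolute constant $c_2\geq1$ such that $w\ge(1-O(\gamma))L$ whenever $f/L\ge\exp(\lambda^{c_2})$.*

*Proof.* Take the random frame of Section 5.1. A relation in which $\alpha$ has only one nonzero coordinate is trivial by Theorem 1.2(1).

Suppose that every outcome has a relation of weight at most $t$ with two or more nonzero coordinates. Define its *pattern* to be
$$\{(j,\lfloor(b-1)/M_0\rfloor):b\in T(\alpha_j)\}.$$
There are $\exp(\lambda^{O(1)})$ patterns, so some pattern occurs with probability at least $\exp(-\lambda^{O(1)})$. Let $i$ be the largest index in this pattern. Its occurrence depends only on $h_1,\dots,h_i$. Fix $h_1,\dots,h_{i-1}$ so that its conditional probability is no smaller. By Lemma 5.1, the values $x=h_i$ for which it occurs have density at least $\exp(-\lambda^{O(1)})$ in $H$.

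Let the entries of $g$ be $p^{kM_0}h_j$ for the pairs $(j,k)$ of the pattern with $j<i$, and $p^{kM_0}$ for the pairs $(i,k)$, padded with zeros. By (4.2), the relation has the form $A_x(g)+B_x(g)x=mh$, with coefficients bounded by $p^{2M_0}$. Both $A_x(g)$ and $B_x(g)$ are nonzero, since we have a frame. This contradicts Proposition 5.2 when $c_2$ is large.

So some outcome has no nontrivial relation of weight at most $t$. Replace each $\ell_i$ by $\lfloor(1-\gamma)\ell_i\rfloor$. By Lemma 4.3, the sum in Corollary 4.2 is at most
$$LY^{O(1)}\exp(-\gamma t/4)+f\exp(-\gamma\Lambda^2/4)\le\gamma L/\Lambda^5.$$
That corollary completes the proof. ∎

## 6. The case where $f/L$ is small

We now assume that $f/L<\exp(\lambda^{c_2})$. In this section we put
$$J=\lceil f/(\gamma^2L)\rceil,\qquad t=\lceil\gamma^{-2}\lambda^{c_2}\rceil.$$
Then $J^{t+1}\le2^{t^2}$ and
$$f\exp(-\gamma t/4)\le\gamma L/\Lambda^5.\tag{6.1}$$

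Let $D$ be the product of the primes $r\mid f$ such that $r\le t^3$ or $r=p\le2^{t^2}$. Thus $D\le\exp(\lambda^{O(1)})$. Define $\pi_0:\mathbb Z[\zeta_D]\to\mathbb F_u$ by $\zeta_D\mapsto p^{f/D}$. If $p\equiv1\pmod4$ and $p\mid D$, let $g$ be the square root of $p$ with $\pi_0(g)\in H$, and put $\Omega=\boldsymbol\mu_D\cup g\boldsymbol\mu_D$. Otherwise put $\Omega=\boldsymbol\mu_D$. Finally, let
$$\Gamma_0=p^{\mathbb Z}\Omega,\qquad\psi=|\Omega|/\varphi(D).$$

### 6.1. Lifting short relations

Let $D'\in\{1,D\}$ and let $d_0,\dots,d_t\in[0,f)$ be integers. By Dirichlet's theorem there are a multiple $q\le2^{t^2}D'$ of $D'$ and integers $a_i\in[0,q]$ with $|a_i-qd_i/f|\le1/J$. With $f_1=\lfloor f/q\rfloor$ we have
$$d_i=a_if_1+b_i,\qquad|b_i|\le2f/(qJ).$$

Some irreducible rational factor of $T^q-p^{qf_1-f}$ vanishes at $p^{f_1}\in\mathbb F_u$. Let $\xi$ be a complex root of this factor, and define $\pi:\mathbb Z[1/p,\xi]\to\mathbb F_u$ by $\xi\mapsto p^{f_1}$. If $D'=D$, then $p^{(f-qf_1)/D}\xi^{q/D}$ is a $D$-th root of unity with image $p^{f/D}$. Replacing $\xi$ by a conjugate, we may assume that it equals $\zeta_D$, so that $\pi$ extends $\pi_0$.

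Let $\Gamma=\langle p,\xi\rangle$ if $D'=1$, and $\Gamma=\langle\Gamma_0,\xi\rangle$ if $D'=D$. In both cases $\pi(\Gamma)\subset H$.

**Lemma 6.1.** *With this notation, the following hold.*

1. *Let $\alpha_0,\dots,\alpha_t\in\mathbb Z[\zeta_{D'}]$ have all conjugates bounded by $N$. If $\sum\pi(\alpha_i)p^{d_i}=0$, then $\sum\alpha_ip^{b_i}\xi^{a_i}=0$.*
2. *We have $[\langle p,\xi\rangle:\langle p\rangle]=q$. Also $\Gamma=\boldsymbol\mu_E\times\langle\varpi\rangle$, where $E\mid\gcd(f,q)$ and $|\varpi|=p^{1/k}$ for a positive integer $k$.*
3. *The degree of $\varpi$ over $\mathbb Q(\zeta_E)$ is $k$, unless $k$ is even and $\sqrt p\in\mathbb Q(\zeta_E)$. In that case it is $k/2$, and $\Omega\ne\boldsymbol\mu_D$.*

*Proof.* (1) After multiplication by a power of $p$, the second sum is an algebraic integer whose conjugates are bounded by $p^{4f/(qJ)+q+O(\Lambda)}$. It has degree at most $q=L^{o(1)}$, and $f/J\le\gamma^2L$. Its norm is therefore less than $u$ in absolute value. The norm is divisible by $u$, so it is zero.

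(2) If $\xi^j\in p^{\mathbb Z}$, applying $\pi$ shows that $jf/q$ is a multiple of $f$. This gives the index. Hence $[\Gamma:\langle p\rangle]$ divides $2q<u$. So the torsion subgroup of $\Gamma$ has order $E\mid2q$, and $\pi$ embeds it in $H$. Thus $E\mid f$, and $E\mid q$ because $f$ is odd. The absolute value embeds $\Gamma/\boldsymbol\mu_E$ in $p^{\mathbb Q}$, which gives $\varpi$.

(3) Suppose that $\varpi$ has degree $d$ over an abelian number field. Taking its norm shows that $p^{d/k}$ lies in a cyclotomic field, so $k\mid2d$. Since $\varpi^k\in p\boldsymbol\mu_E$, this settles the case of odd $k$. If $k$ is even, then $\varpi^{k/2}\in\pm\sqrt p\,\boldsymbol\mu_E$, and $\varpi$ has degree $k/2$ over $\mathbb Q(\zeta_E,\sqrt p)$. Finally, $\sqrt p\in\mathbb Q(\zeta_E)$ requires $p\equiv1\pmod4$ and $p\mid E$. Then $p$ divides both $f$ and $q$, and hence $D$. ∎

### 6.2. Two lower bounds

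**Proposition 6.2.** *We have $w\ge\min\{L,f/2\psi\}-O(\gamma L)$.*

*Proof.* Use the frame with $n=1$, $h_1=1$ and $\ell_1=\lfloor(1-\gamma)\min\{L,f/2\psi\}\rfloor$. By (6.1) and Corollary 4.2, it suffices to show that every relation $(\alpha,m,h)$ of weight at most $t$ is trivial.

Write $h=p^{d_0}$ and $\alpha=\sum_{i=1}^t\alpha_ip^{d_i}$, with $|\alpha_i|\le p$ and $0\le d_i\le\ell_1$ for $i\ge1$. Lemma 6.1 with $D'=1$ gives
$$A(\xi)=mp^{b_0}\xi^{a_0},\qquad A(T)=\sum_{i=1}^t\alpha_ip^{b_i}T^{a_i}.$$

Here $Ek=q$. The number $E$ has at most $t^2$ prime factors, and those not dividing $D$ exceed $t^3$. Hence $[\mathbb Q(\xi):\mathbb Q]\ge(1-1/t)q/\psi$. On the other hand, $\deg A\le(1-\gamma)q/2\psi+\gamma^2$. If $\deg A\ge1$, it follows that
$$2\deg A\le\frac q{(1+\gamma)\psi}<[\mathbb Q(\xi):\mathbb Q].$$

All conjugates of $\xi$ have the same modulus $\rho$. So the Laurent polynomial $A(T)A(\rho^2/T)$ takes the same nonzero value at all of them. It is therefore constant, and $A$ is a monomial $\beta T^j$. Then $\beta/m\in\Gamma\cap\mathbb Q=p^{\mathbb Z}$. Since $\alpha=A(p^{f_1})$, the relation is trivial. ∎

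**Proposition 6.3.** *If $D>1$, then $w\ge(1-O(\gamma))L\psi/3$.*

*Proof.* Identify $\mathbb Z[\zeta_D]$ with $\mathbb Z^n$, where $n=\varphi(D)$, using the product of the power bases for the primes dividing $D$. The elements of $\Omega$ have coordinates bounded by $D$. The images of this basis under $\pi_0$, with all lengths equal to $\ell=\lfloor(1-\gamma)L/n\rfloor$, form a frame. Indeed, a nonzero difference of elements of $\mathcal B$ has nonzero norm of absolute value less than $u$.

Regard the map $\tau$ of Lemma 2.7 as an integer vector, and put $G=\lceil C\gamma^{-1}\log(D/\gamma)\rceil=\lambda^{O(1)}$. Let $\nu$ be the law of
$$y=\sum_{j=1}^{\lceil(\ell+1)/G\rceil}p^{-Gj}y_j.$$
Here the $y_j$ are independent; each equals $\tau$ with probability $1-\gamma$ and is otherwise uniform in $\{0,\dots,p^G-1\}^n$. We apply Lemma 4.1 with
$$\mathcal M=\{p^b\omega:\omega\in\Omega,\ 0\le b<\ell-20\Lambda\}.$$

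Given $b$, let $j$ be minimal with $Gj>b$. All but a proportion $O(\gamma)$ of the exponents satisfy $Gj-b\ge\gamma G$. If also $y_j=y_{j+1}=\tau$, then
$$p^b\omega\cdot y\equiv p^{b-Gj}(\tau(\omega)+\varepsilon)\pmod1,\qquad|\varepsilon|<\tfrac12.$$
The right side has absolute value between $p^{-G}/2$ and $2\gamma$. So $\Psi(p^b\omega\cdot y)\le-\frac12\operatorname{sgn}\tau(\omega)+O(\gamma)$. The main term in Lemma 4.1 is therefore at least $(1-O(\gamma))\ell|\Omega|/6$.

Now consider a relation $(\alpha,m,h)$. If $T(\alpha)$ meets more than $t$ of the intervals $(G(j-1),Gj]$, then $|\widehat\nu(\alpha)|\le\exp(-\gamma t/4)$. By (6.1), these relations contribute $O(\gamma L)$. Otherwise (4.2) gives $\alpha=\sum_{i=1}^t\alpha_ip^{d_i}$, where $0\le d_i\le\ell$ and the $\alpha_i\in\mathbb Z[\zeta_D]$ have conjugates bounded by $N$. Write $h=p^{d_0}$. Lemma 6.1 with $D'=D$ gives
$$mp^{b_0}\xi^{a_0}=\sum_{i=1}^t\alpha_ip^{b_i}\xi^{a_i}.\tag{6.2}$$

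We claim that (6.2) splits into separate equations, one for each coset of $\Gamma_0$ in $\Gamma$. By Lemma 6.1(3), coset representatives of $\boldsymbol\mu_E\Gamma_0$ in $\Gamma$ are linearly independent over $\mathbb Q(\zeta_E)$. So we need only split a relation over $\mathbb Q(\zeta_D)$ among at most $t+1$ elements of $\boldsymbol\mu_E$. Descend from $E$ to $D$ one prime at a time, and consider a step from $E'r$ to $E'$. If $r\mid E'$, all $r$ coset representatives are independent over $\mathbb Q(\zeta_{E'})$. If $r\nmid E'$, any $r-1$ of them are independent, and $r>t^3$. This proves the claim.

It follows that $\xi^{a_0-a_i}\in\Gamma_0$ for some $i\ge1$. Hence $h\in p^b\pi_0(\Omega)$ with $|b-d_i|\le5f/(DJ)$. The elements of this form outside $\langle\mathcal M\rangle$ make up a set $\mathcal E$ of size $O(f/J+D\Lambda)=O(\gamma L)$. Lemma 4.1 completes the proof. ∎

### 6.3. Proof of Theorem 1.2

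Part (1) is Proposition 3.5. For part (2) it suffices to show that
$$w\ge(1-O(\gamma))\min\{L,\sqrt{Lf/6}\}.$$
By Proposition 5.3 we may work under the assumption of this section. If $D=1$, Proposition 6.2 suffices, since $f/2\ge\sqrt{Lf/6}$.

If $D>1$, Proposition 6.3 and $w\le L$ give $\psi\ll1$. Proposition 6.2 then gives either $w\ge(1-O(\gamma))L$ or $w\ge(1-O(\gamma))f/2\psi$. In the latter case, multiplying by the bound of Proposition 6.3 gives $w^2\ge(1-O(\gamma))Lf/6$. ∎

## 7. Proof of Theorem 1.1

Let $C(p,m,u)$ be a two-weight code of prime index that is not semiprimitive. Then $u$ and $f$ are odd, and $w>0$ because $2uF(1)$ is odd. Take $s,\theta,k$ as in Fact 2.1, and put
$$W=sw,\qquad\Theta=s\theta,\qquad n=p^W,\qquad P=p^\Theta,\qquad e=(u-1)/k.$$
Thus $m=2\Theta+W$. Since $n>1$, we have $e\ge2$. Fact 2.1 gives
$$u=ne+k,\qquad k(e-1)=ne-1,\qquad(e-1)u=ne^2-1,\qquad P\equiv\varepsilon e\pmod u,\tag{7.1}$$
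where $\varepsilon=\pm1$. In particular, $e-1\mid n-1$ and $ne<u\le2ne$. As $p^{sw}<u$ and $sw$ is a positive integer, each $u$ allows only finitely many pairs $(p,m)$. It remains to prove the first assertion of the theorem.

Suppose first that $e=p^j$. Then $n=e^a$ for some $a$, so $u=(e^{a+2}-1)/(e-1)$ and $f=j(a+2)$. Since $(p^f-1)/u=p^j-1$, we have $\theta\le j$. Hence $w\ge ja=sw$, so $s=1$ and $U=\mathbb F_e^*$. The code is a subfield code.

Now suppose that $e$ is not a power of $p$, and let $u$ be large. If $\Theta\ge iW$, then $p^{\Theta-iW}\equiv\varepsilon e^{2i+1}\pmod u$ by (7.1). The two sides are different integers. Since $u/2>n$, induction on $i\geq0$ gives
$$p^{\Theta-iW}>u/2\qquad\text{whenever }e^{2i+1}<u/2.\tag{7.2}$$
The case $i=0$ gives $\Theta>W$, so $w<f/3$. Also $w\le W<L-\log_pe$. Thus Theorem 1.2 applies, and $L\to\infty$ with $u$ by Lemma 3.3.

Since $\varepsilon e\in H$, Theorem 1.2(1) gives $\log_pe>\lambda^{-c_0}L$. Hence $w<(1-\lambda^{-c_0})L$, and Theorem 1.2(2) gives $6w^2\ge(1-o(1))Lf$. With $x=W/L<1$, we conclude that
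$$6x^2\ge(1-o(1))\,m/L.\tag{7.3}$$

On the other hand, we claim the following bounds.

| Range | Lower bound for $m/L$, up to $o(1)$ |
|---|---|
| $x\le0.6$ | $2+x$ |
| $0.6\le x\le0.7$ | $4-x$ |
| $0.7\le x\le0.85$ | $2+3x$ |
| $0.85\le x<1$ | $2+5x$ |

The first, third and fourth rows follow from (7.2) with $i=0,1,2$, since $e<u^{1-x}$.

For the second row, we have $u^{0.3}/2\le e<u^{0.4}$ and $n\ge u^{0.6}$. Write $P=yu+\varepsilon e$ with $y\ge1$. By (7.1), the integer $z=(e-1)P/n-ye^2$ satisfies $nz=\varepsilon e(e-1)-y$. Therefore
$$e-1\mid y+z,\qquad n(y+z)=y(n-1)+\varepsilon e(e-1).$$
Suppose that $y\le e/2$. Then $|y+z|<e-1$, so $z=-y$. This gives $P=ny(e+1)$ and $y(n-1)=e(e-1)$. Hence $e+1$ is a power of $p$, and so it divides $n$. Reducing the last equation modulo $e+1$ gives $y\equiv-2$, which is incompatible with $1\le y\le e/2$. Thus $y>e/2$. It follows that $\Theta\ge2L-W-O(1)$, which proves the second row.

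In each row, $6x^2$ is at most $0.96$ times the stated bound. This contradicts (7.3) and completes the proof of Theorem 1.1. ∎

## 8. An application to strongly regular graphs

**Corollary 8.1.** *Let $U$ be a subgroup of prime index $u$ in $\mathbb F_{p^m}^*$ with $-1\in U$, and suppose that the Cayley graph $\operatorname{Cay}(\mathbb F_{p^m},U)$ is strongly regular. Then, apart from finitely many triples $(p,m,u)$, either $U\cup\{0\}$ is a subfield or $-1$ is a power of $p$ modulo $u$.*

*Proof.* The case $u=2$ is clear. For $u>2$ the graph is not a conference graph, so its eigenvalues $\sum_{x\in U}\mathbf e(\operatorname{Tr}(\alpha x)/p)$ are integers. By Galois invariance, $\mathbb F_p^*\subset U$. The eigenvalue belonging to $\alpha$ is then $|U|$ minus $p/(p-1)$ times the Hamming weight of $\boldsymbol c_\alpha$. So $C(p,m,u)$ is a two-weight code, and Theorem 1.1 applies. ∎

## 9. Concluding remarks

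We have proved the Schmidt–White conjecture for prime index, up to finitely many exceptions. Two parts of the conjecture remain open.

First, the constant $u_0$ is ineffective, because Siegel's theorem is used in Lemma 2.6. We do not prove that the eight known sporadic codes of prime index are the only ones.

Second, we do not treat composite index. The lifting arguments of Sections 5 and 6 use the fact that $\mathbb Z/u\mathbb Z$ is a field. For composite $u$, a relation may lift differently modulo different divisors of $u$, and some of those divisors may be semiprimitive.
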